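\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Price of Private Randomness in Random Access Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random access code compresses $n$ bits so that, for every input, any one bit can be recovered with probability at least $p$. For fixed $p$, the optimal length exceeds the rate-distortion bound by $O(\log n)$. Known constructions without shared randomness spend a logarithmic number of extra bits on simulating it. We show that such an expense is unavoidable. With shared randomness the optimal redundancy is $\frac12\ln n+O(1)$ nats. Without it, we prove that every classical code has redundancy at least $\ln n-O(\ln\ln n)$ and that $\frac32\ln n+O(1)$ is achievable. The price of private randomness is therefore $\Theta(\log n)$. For semifaithful codes, which include the usual constructions from covering codes, we show that the optimal coefficient of $\ln n$ is exactly $3/2$. For unrestricted codes its exact value in $[1,3/2]$ remains open. The proofs use exponential tilting, an entropy inequality for two descriptions, a rank bound, and the VC dimension of weighted distortion measures.
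\end{abstract}

\section{Introduction}

An encoder observes $x\in\{-1,1\}^n$ and sends one of $K$ messages. A decoder receives the message together with an index $i$ and guesses $x_i$. The pair is a \emph{random access code} with success probability $p$ if the guess is correct with probability at least $p$ for every $x$ and every $i$. Equivalently, it is a one-way protocol for the index function. Both parties may toss coins. In the model of Ambainis, Nayak, Ta-Shma and Vazirani \cite{antv}, the coins are private.

Fix $p\in(1/2,1)$, and let $\delta=1-p$ and $R=\ln2-h(\delta)$, where $h$ is the binary entropy function in nats. Thus $R$ is the rate-distortion function of a fair bit at Hamming distortion $\delta$. We call $\ln K-nR$ the \emph{redundancy} of the code. The least redundancy $r_{\rm pr}(n)$ of a private-coin code satisfies \cite{antv}
\begin{equation}\label{eq:antv}
0\le r_{\rm pr}(n)\le O(\ln n).
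\end{equation}
Nayak \cite{nayak} extended the lower bound to quantum messages.

The upper bound in (\ref{eq:antv}) is proved in two steps. First, $x$ is replaced by a nearby word of a covering code, after a random permutation and a random mask have been applied. This spreads the errors evenly over the coordinates, but it requires shared randomness. Second, the encoder chooses the permutation and mask from a fixed list of polynomial size and transmits its choice, as in Newman's theorem \cite{newman}. The resulting redundancy is about $7\ln n$.

If shared randomness is allowed, as in \cite{almo}, the second step is unnecessary and the problem becomes ordinary lossy compression under an average distortion constraint. The finite-blocklength analysis of that problem \cite{pilc,zyw} gives
\begin{equation}\label{eq:shared}
r_{\rm sh}(n)=\tfrac12\ln n+O(1)
\end{equation}
for the least redundancy with shared randomness; see Proposition~\ref{prop:shared}. Every private-coin code is also a shared-randomness code, so (\ref{eq:shared}) is a lower bound on $r_{\rm pr}(n)$. To our knowledge, no larger coefficient of $\ln n$ was known. This leaves the question of whether the logarithmic cost of the second step is inherent, that is, whether
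\begin{equation}\label{eq:price}
r_{\rm pr}(n)-r_{\rm sh}(n)
\end{equation}
grows like $\ln n$. We call (\ref{eq:price}) the \emph{price of private randomness}.

Recent work has treated other aspects of the problem. Kondo \emph{et al.} \cite{kondo} give explicit constructions and study gaps between classical and quantum codes. Hung and Lin \cite{hung} give a construction with an efficient decoder. The closest result to ours is that of Liu \cite{liu}, who takes $K=n^{\alpha+o(1)}$, so that $p\to1/2$. He shows that the optimal private-coin bias has leading coefficient $\sqrt{2(\alpha-1)}$, so private randomness costs a factor of about $n$ in the number of messages. In that regime $\ln n$ is a first-order term. For fixed $p$ the code has exponentially many messages, and a converse must be accurate to within a polynomial factor.

We prove that
\begin{equation}\label{eq:main}
\ln n-\tfrac32\ln\ln n-O(1)\le r_{\rm pr}(n)\le\tfrac32\ln n+O(1)
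\end{equation}
(Theorems~\ref{thm:ach} and~\ref{thm:conv}). Hence the price (\ref{eq:price}) is of exact order $\ln n$.

We also determine the coefficient for a natural class of codes. The code of \cite{antv}, like ours, is \emph{semifaithful}: the message sent for $x$ answers at most $\delta n$ of the $n$ possible queries incorrectly. An unrestricted code need only satisfy this on average over the encoder's coins. The least redundancy of a semifaithful code is
\begin{equation}\label{eq:sf}
\tfrac32\ln n+O(\ln\ln n)
\end{equation}
(Theorem~\ref{thm:sf}). We have not been able to prove (\ref{eq:sf}) without this restriction, and our converses do not cover quantum messages. Table~\ref{tab:compare} compares the bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
& \multicolumn{2}{c|}{Earlier work} & \multicolumn{2}{c|}{This paper}\\
\cline{2-5}
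Model & Converse & Achievability & Converse & Achievability\\
\hline
Shared randomness & $1/2$ & $1/2$ & -- & --\\
Private randomness & $1/2$ & $7$ & $1$ & $3/2$\\
Private randomness, semifaithful & $1/2$ & $7$ & $3/2$ & $3/2$\\
\hline
\end{tabular}
\medskip
\caption{Coefficient of $\ln n$ in the redundancy, for fixed $p$.}
\label{tab:compare}
\end{table}

The general converse shows that the encoder must be substantially random. We may assume that the errors of the codewords used for $x$ cancel exactly on average. A codeword used with probability $u$ then forces the other codewords to have an average error correlation of order $-un$ with it. We show that the errors of two nearly optimal descriptions of the same input cannot have correlation much below $-\sqrt{n\ln n}$. Hence $u$ is typically at most about $n^{-1/2}$, and the encoder's entropy adds $\frac12\ln n$ to the redundancy. The correlation bound is proved by conditioning on a noisy copy of the source. This device is due to Ozarow \cite{ozarow}; see \cite{song} for its use with binary sources.

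The semifaithful converse is algebraic. The codewords close to $x$ must also serve the $n$ neighbors of $x$, so their span has dimension nearly $n$.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states the results. Section~\ref{sec:hull} recasts the problem in terms of convex hulls. Section~\ref{sec:lemmas} collects the lemmas needed for the converses, whose proofs appear in the appendices. The three theorems are proved in Sections~\ref{sec:pf1}--\ref{sec:pf3}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural and entropies are in nats. We write $a_+=\max(a,0)$, $a_-=\max(-a,0)$ and $[K]=\{1,\dots,K\}$. The letters $c$ and $C$, with or without subscripts, denote positive constants that depend only on $p$. Those without subscripts may change from line to line. Throughout, $n$ is sufficiently large in terms of $p$. Put
\begin{equation}
\rho=2p-1,\qquad \lambda=\tfrac12\ln\frac{p}{\delta}.
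\end{equation}
Then $\tanh\lambda=\rho$ and $R=\lambda\rho-\ln\cosh\lambda$.

A private-coin code consists of an encoder and a decoder:
\begin{itemize}
\item The encoder is a conditional distribution $u(m|x)$ on $[K]$.
\item The decoder is described by \emph{codewords} $z_1,\dots,z_K\in[-1,1]^n$, where $z_{m,i}$ is the expected value of its $\pm1$ answer to query $i$ on message $m$.
\end{itemize}
A deterministic decoder has $z_m\in\{-1,1\}^n$. The success probability is at least $p$ if and only if
\begin{equation}\label{eq:def}
x_i\sum_m u(m|x)z_{m,i}\ge\rho\qquad\text{for all $x$ and $i$.}
\end{equation}
In a code with shared randomness, $u$ and the $z_m$ depend on a common random seed, and (\ref{eq:def}) is required only after averaging over the seed.

The expected number of wrong answers given by a codeword $z$ on input $x$ is
\[
d(x,z)=\tfrac12\bigl(n-\ip{x}{z}\bigr).
\]
For $t\ge0$, we call a private-coin code \emph{$t$-semifaithful} if
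\begin{equation}\label{eq:sfdef}
\sum_{m:\ d(x,z_m)>\delta n+t}u(m|x)\le n^{-1/2}\qquad\text{for all }x.
\end{equation}
Allowing the slack $t$ and the exceptional probability $n^{-1/2}$ only strengthens our converse. Let $r_{\rm sf}(n,t)$ be the least redundancy of a $t$-semifaithful code satisfying (\ref{eq:def}).

Define the \emph{score}
\begin{equation}
\sigma(x,z)=\lambda\bigl(\ip{x}{z}-\rho n\bigr)=2\lambda\bigl(\delta n-d(x,z)\bigr).
\end{equation}
We measure the distance of $z$ from the vertices of the cube in two ways:
\begin{equation}
\ell(z)=\sum_{i=1}^n(1-|z_i|),\qquad
\Delta(z)=\sum_{i=1}^n\bigl[\ln\cosh\lambda-\ln\cosh(\lambda z_i)\bigr].
\end{equation}
By convexity, $\ln\cosh(\lambda s)\le s\ln\cosh\lambda$ for $s\in[0,1]$. Hence
\begin{equation}\label{eq:Deltaell}
\Delta(z)\ge c_0\,\ell(z),\qquad c_0=\ln\cosh\lambda .
\end{equation}
The \emph{density} of a code is
\begin{equation}
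\mu=Ke^{-nR}/\sqrt n,
\end{equation}
so that its redundancy equals $\frac12\ln n+\ln\mu$.

Finally, let $r=\lfloor\delta n\rfloor$ and $\pi_k=2^{-n}\binom nk$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
\pi_r\ge\pi_{r-1}\ge c\,e^{-nR}/\sqrt n .
\end{equation}

\section{Main Results}\label{sec:main}

Theorem~\ref{thm:ach} is an achievability result. Theorems~\ref{thm:conv} and~\ref{thm:sf} are converses, and both allow randomized decoders. We begin with the benchmark against which they are measured.

\begin{proposition}\label{prop:shared}
$r_{\rm sh}(n)=\frac12\ln n+O(1)$.
\end{proposition}

This is essentially known \cite{pilc,zyw}. Appendix~\ref{app:shared} gives a short proof in our setting.

\begin{theorem}\label{thm:ach}
There is a private-coin code with success probability at least $p$ and redundancy at most $\frac32\ln n+C$. Its decoder is deterministic, and every message sent on input $x$ satisfies $d(x,z_m)=\lfloor\delta n\rfloor$.
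\end{theorem}

\textit{Proof:} See Section~\ref{sec:pf1}.

\textbf{Proof outline:} A random codebook of density $Cn$ places a linear number of codewords on the sphere of radius $r$ around every $x$. Halfspaces have VC dimension $n$, so this many codewords suffice for some mixture of them to have a constant error profile.

\begin{theorem}\label{thm:conv}
Every private-coin code with success probability at least $p$ satisfies
\[
\ln K\ge nR+\ln n-\tfrac32\ln\ln n-C .
\]
\end{theorem}

\textit{Proof:} See Section~\ref{sec:pf2}.

\textbf{Proof outline:} We run an unbiased encoder twice on the same input. Lemma~\ref{lem:two} bounds the negative part of the correlation between the two error vectors. This forces the encoder's entropy to be about $\frac12\ln n$ or more, and Lemma~\ref{lem:entropy} converts that entropy into density.

\begin{theorem}\label{thm:sf}
For every $t\ge0$, every $t$-semifaithful private-coin code with success probability at least $p$ satisfies
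\[
\ln K\ge nR+\tfrac32\ln n-2\lambda t-\ln\ln n-C .
\]
\end{theorem}

\textit{Proof:} See Section~\ref{sec:pf3}.

\textbf{Proof outline:} Flipping $x_i$ moves the mean codeword by approximately a multiple of the $i$th unit vector. These $n$ differences form a matrix with large trace and small Frobenius norm, hence of large rank. Its columns lie in the span of the codewords near $x$.

The next two corollaries follow by combining these statements.

\begin{corollary}[Price of private randomness]
\[
\tfrac12\ln n-\tfrac32\ln\ln n-C\le r_{\rm pr}(n)-r_{\rm sh}(n)\le\ln n+C .
\]
\end{corollary}

\begin{corollary}[Redundancy of semifaithful codes]
\[
\tfrac32\ln n-\ln\ln n-C\le r_{\rm sf}(n,0)\le\tfrac32\ln n+C .
\]
More generally, $r_{\rm sf}(n,t_n)=(\frac32+o(1))\ln n$ whenever $0\le t_n=o(\ln n)$.
\end{corollary}

\begin{remark}
We expect $3/2$ to be the correct coefficient without restriction. Theorem~\ref{thm:sf} shows that a code with a smaller coefficient would have to exceed the distortion level $\delta n$ by $\Omega(\ln n)$, with probability more than $n^{-1/2}$, on some input. Theorem~\ref{thm:conv} limits the possible gain from doing so to about $\frac12\ln n$.
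\end{remark}

\section{Convex-Hull Formulation}\label{sec:hull}

The following reformulation also underlies \cite{liu}. Call an encoder \emph{unbiased} if
\begin{equation}\label{eq:unbiased}
\sum_m u(m|x)z_m=\rho x\qquad\text{for all }x\in\{-1,1\}^n .
\end{equation}

\begin{lemma}\label{lem:hull}
If $z_1,\dots,z_K$ admit an encoder satisfying (\ref{eq:def}), then they admit an unbiased encoder.
\end{lemma}

\begin{IEEEproof}
Suppose that $\rho x$ is not in the convex hull of the codewords for some $x$. Then there is $a\in\mathbb R^n$ with $\ip{a}{z_m}<\rho\ip{a}{x}\le\rho\|a\|_1$ for every $m$. Choose $x'\in\{-1,1\}^n$ with $a_i=|a_i|x'_i$ for all $i$. Multiplying (\ref{eq:def}) at $x'$ by $|a_i|$ and summing over $i$ gives $\sum_m u(m|x')\ip{a}{z_m}\ge\rho\|a\|_1$. This is a contradiction.
\end{IEEEproof}

Thus the least possible $K$ is the least number of vertices of a polytope $P$ with
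\[
[-\rho,\rho]^n\subseteq P\subseteq[-1,1]^n .
\]
By (\ref{eq:main}), this number lies between $c\,e^{nR}n(\ln n)^{-3/2}$ and $Ce^{nR}n^{3/2}$.

The dual form of the condition says that, for every $x$ and every probability vector $w$, some codeword has weighted distortion $\sum_iw_i(1-x_iz_{m,i})/2\le\delta$. A private-coin code is therefore a single codebook for all weighted Hamming distortion measures, with the weights known only to the encoder. Handling such a family of measures through its VC dimension, as we do in Section~\ref{sec:pf1}, is a technique used in \cite{mw}.

\section{Distortion-Ball and Two-Description Lemmas}\label{sec:lemmas}

The first lemma is a Bahadur--Rao type bound \cite{br} that holds uniformly over the solid cube.

\begin{lemma}\label{lem:ball}
Let $X$ be uniform on $\{-1,1\}^n$. For all $z\in[-1,1]^n$ and $s\in\mathbb R$,
\begin{align}
\E\bigl[e^{\sigma(X,z)}\mathbf 1\{s\le\sigma(X,z)<s+1\}\bigr]&\le C_1n^{-1/2}e^{-nR-\Delta(z)/2},\label{eq:shell}\\
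\PP\bigl(\sigma(X,z)\ge s\bigr)&\le2C_1n^{-1/2}e^{-nR-s}.\label{eq:ball}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:ball}. The next lemma bounds the score and the entropy of any encoder in terms of the density.

\begin{lemma}\label{lem:entropy}
Let $X$ be uniform, let $M$ be produced from $X$ by an arbitrary encoder, and let $S=\sigma(X,z_M)$. Then
\begin{align}
\E S\le1+\ln(2C_1\mu),\qquad \E S_+&\le1+\bigl(\ln(2C_1\mu)\bigr)_+,\label{eq:score}\\
H(M|X)+\E S+\tfrac12\E\Delta(z_M)&\le\ln(4eC_1\mu)+\ln(1+\E|S|).\label{eq:entropy}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:entropy}. The last lemma is the main tool. It says that two descriptions can have negatively correlated errors only by paying in rate. No independence is assumed, and the source need not be uniform.

\begin{lemma}[Two-description inequality]\label{lem:two}
Let $(X,M,M')$ have any joint distribution on $\{-1,1\}^n\times[K]^2$, and let $z_1,\dots,z_K\in[-1,1]^n$. Put
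\begin{align*}
V&=z_M-\rho X,\qquad V'=z_{M'}-\rho X,\\
B&=2(\ln K-nR)-\E\sigma(X,z_M)-\E\sigma(X,z_{M'})+3\bigl(n\ln2-H(X)\bigr).
\end{align*}
If $D=-\E\ip{V}{V'}$ is positive, then
\begin{equation}
D^2\le C_2\,nB .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:two}.

\section{Proof of Theorem~\ref{thm:ach}}\label{sec:pf1}

We use the $\varepsilon$-net theorem in the following form \cite{hw,behw}. Let $\mathcal H$ be a family of subsets of a finite probability space, with VC dimension at most $n$. Let $\eta\in(0,1)$ and $N\ge\max(n,8/\eta)$. Then the probability that $N$ independent samples all avoid some member of $\mathcal H$ of measure greater than $\eta$ is at most
\begin{equation}\label{eq:net}
2(2eN/n)^n\,2^{-\eta N/2}.
\end{equation}
We apply it to the halfspaces $\{\xi\in\mathbb R^n:\ip{a}{\xi}\ge0\}$, which have VC dimension $n$. This is a standard way to place a point in the convex hull of a random sample; see, for example, \cite{naszodi}.

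Let $e$ be uniform over the vectors in $\{0,1\}^n$ of weight $r$. Put $f=r/n\in[\delta/2,1/2]$ and $\xi=e-f\mathbf 1$. We claim that
\begin{equation}\label{eq:depth}
\PP(\ip{a}{\xi}\ge0)>\eta:=\delta/200\qquad\text{for all }a\in\mathbb R^n .
\end{equation}
The coordinates of $\xi$ sum to zero, so we may assume $\sum_ia_i=0$. The case $a=0$ is trivial, so we may also assume $\|a\|_2=1$. Then $T=\ip{a}{\xi}=\ip{a}{e}$ is the sum of $r$ entries of $a$ drawn without replacement. It satisfies
\[
\E T=0,\qquad \E T^2=\frac{r(n-r)}{n(n-1)}\ge f(1-f).
\]
Hoeffding's comparison theorem \cite[Thm.~4]{hoeffding} states that the expectation of a continuous convex function of such a sum is at most its value under sampling with replacement. Hence
\[
\E T^4\le\frac rn\sum_ia_i^4+\frac{3r(r-1)}{n^2}\le4f .
\]
H\"older's inequality gives $(\E|T|)^2\ge(\E T^2)^3/\E T^4$. The Cauchy--Schwarz inequality gives $(\E|T|)^2=4(\E T_+)^2\le4\,\E T^2\,\PP(T>0)$. Therefore
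\[
\PP(T>0)\ge\frac{(\E T^2)^2}{4\,\E T^4}\ge\frac{f(1-f)^2}{16}\ge\frac{\delta}{128},
\]
which proves (\ref{eq:depth}).

Choose an integer $A=A(p)\ge8/\eta$ so large that, with $N=An$, both (\ref{eq:net}) and $e^{-N/4}$ are at most $2^{-n}/4$. Draw $K=\lceil2N/\pi_r\rceil$ codewords independently and uniformly from $\{-1,1\}^n$. By (\ref{eq:stirling}), $K\le Ce^{nR}n^{3/2}$.

Fix $x$. The number of codewords at Hamming distance exactly $r$ from $x$ is binomial with mean at least $2N$. By the Chernoff bound, it is at least $N$ except with probability $e^{-N/4}$. Condition on the set of indices of these codewords and keep the first $N$. Their error patterns $e^{(1)},\dots,e^{(N)}$ are independent copies of $e$.

If $f\mathbf 1$ is not in the convex hull of these patterns, then some $a$ satisfies $\ip{a}{e^{(j)}-f\mathbf 1}<0$ for all $j$. By (\ref{eq:net}) and (\ref{eq:depth}), this has probability at most $2^{-n}/4$.

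A union bound over $x$ now shows that, with probability at least $1/2$, every $x$ has a mixture of codewords at distance $r$ whose mean error pattern is $f\mathbf 1$. Fix such a codebook, and let $u(\cdot|x)$ be that mixture. Every coordinate is then decoded incorrectly with probability $f\le\delta$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:pf2}

We may assume that $K\le n^2e^{nR}$, since otherwise there is nothing to prove. By Lemma~\ref{lem:hull}, we may also assume that the encoder is unbiased.

Let $X$ be uniform, and let $M$ and $M'$ be conditionally independent samples from $u(\cdot|X)$. Write $S=\sigma(X,z_M)$ and $S'=\sigma(X,z_{M'})$, and define $V$ and $V'$ as in Lemma~\ref{lem:two}. Unbiasedness gives $\E S=0$. Hence, by (\ref{eq:score}),
\begin{equation}\label{eq:absS}
\E|S'|=\E|S|=2\,\E S_+\le C\ln n .
\end{equation}

We first show that
\begin{equation}\label{eq:neg}
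\E\bigl[\ip{V}{V'}_-\bigr]\le C\sqrt{n\ln n}.
\end{equation}
Let $\mathcal E=\{\ip{V}{V'}<0\}$ and $\gamma=\PP(\mathcal E)$. If $\gamma=0$, the claim is trivial. Otherwise, apply Lemma~\ref{lem:two} to the distribution of $(X,M,M')$ conditioned on $\mathcal E$.

Under this conditioning, each value of $X$ has probability at most $2^{-n}/\gamma$, so the entropy of $X$ is at least $n\ln2-\ln(1/\gamma)$. Also $-\E[S|\mathcal E]\le\E|S|/\gamma$, and the same holds for $S'$. The quantity $B$ of the lemma therefore satisfies
\[
B\le4\ln n+\frac{2\,\E|S|}{\gamma}+3\ln\frac1\gamma\le\frac{C\ln n}{\gamma}.
\]
With $D=-\E[\ip{V}{V'}\,|\,\mathcal E]>0$, the lemma gives
\[
\E\bigl[\ip{V}{V'}_-\bigr]=\gamma D\le\gamma\sqrt{C_2nB}\le C\sqrt{n\ln n},
\]
which is (\ref{eq:neg}).

Next we bound the probabilities $u(m|x)$. Fix $x$, write $v_m=z_m-\rho x$, and define
\[
Q(x,m)=\sum_{m'}u(m'|x)\ip{v_m}{v_{m'}}_- .
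\]
The expectation of $Q(X,M)$ is the left side of (\ref{eq:neg}). By (\ref{eq:unbiased}),
\[
\sum_{m'}u(m'|x)\ip{v_m}{v_{m'}}=0 .
\]
The positive and negative terms of this sum have equal totals, and the term $m'=m$ is nonnegative. Thus
\begin{equation}\label{eq:heavy}
u(m|x)\,\|v_m\|_2^2\le Q(x,m).
\end{equation}

Put $c_1=(1-\rho)^2/4$. We claim that, whenever $u(m|x)>0$,
\begin{equation}\label{eq:pointwise}
\ln\frac1{u(m|x)}+\tfrac12\Delta(z_m)\ge\ln(c_1n)-\ln\bigl(1+Q(x,m)\bigr).
\end{equation}
There are two cases.
\begin{enumerate}
\item Suppose that $\ell(z_m)\le(1-\rho)n/2$. Then
\[
\|v_m\|_1\ge\sum_i(|z_{m,i}|-\rho)=(1-\rho)n-\ell(z_m)\ge(1-\rho)n/2 ,
\]
so $\|v_m\|_2^2\ge c_1n$. Now (\ref{eq:pointwise}) follows from (\ref{eq:heavy}) and $\Delta\ge0$.
\item Suppose that $\ell(z_m)>(1-\rho)n/2$. By (\ref{eq:Deltaell}), $\frac12\Delta(z_m)\ge c_0(1-\rho)n/4\ge\ln(c_1n)$. Now (\ref{eq:pointwise}) follows from $u(m|x)\le1$ and $Q\ge0$.
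\end{enumerate}

Take expectations in (\ref{eq:pointwise}). Jensen's inequality and (\ref{eq:neg}) give
\begin{equation}
H(M|X)+\tfrac12\E\Delta(z_M)\ge\tfrac12\ln n-\tfrac12\ln\ln n-C .
\end{equation}
By (\ref{eq:entropy}), (\ref{eq:absS}) and $\E S=0$, the left side is at most $\ln\mu+\ln\ln n+C$. Hence
\[
\ln\mu\ge\tfrac12\ln n-\tfrac32\ln\ln n-C .
\]
Since $\ln K=nR+\frac12\ln n+\ln\mu$, the theorem follows. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:sf}}\label{sec:pf3}

Again we may assume that $K\le n^2e^{nR}$. Here we keep the given encoder, because replacing it with an unbiased one might violate (\ref{eq:sfdef}). Let $X$ be uniform, and let $x^{(i)}$ denote $x$ with its $i$th coordinate flipped. Define
\[
w(x)=\sum_mu(m|x)z_m,\qquad
\tilde w(x)=\sum_{m:\ d(x,z_m)\le\delta n+t}u(m|x)z_m .
\]
By (\ref{eq:sfdef}),
\begin{equation}\label{eq:trunc}
\|w(x)-\tilde w(x)\|_\infty\le n^{-1/2},\qquad\|w(x)-\tilde w(x)\|_2\le1 .
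\end{equation}
Let $s(x)=\|w(x)-\rho x\|_1$. By (\ref{eq:def}), $s(x)=\ip{x}{w(x)}-\rho n$. It follows from (\ref{eq:score}) that
\begin{equation}\label{eq:Es}
\E s(X)=\lambda^{-1}\E\sigma(X,z_M)\le C\ln n .
\end{equation}

Let $\Gamma(x)$ be the $n\times n$ matrix whose $i$th column is $x_i\bigl(\tilde w(x)-\tilde w(x^{(i)})\bigr)$. We bound its rank, its trace and its Frobenius norm.

\emph{Rank.} Flipping one coordinate of $x$ changes $d(x,z)$ by at most one. Every column of $\Gamma(x)$ therefore lies in the span of the codewords indexed by
\[
L(x)=\{m:\ d(x,z_m)\le\delta n+t+1\}.
\]
Thus $\operatorname{rank}\Gamma(x)\le|L(x)|$. By (\ref{eq:ball}),
\begin{equation}\label{eq:list}
\E|L(X)|\le2C_1\mu\,e^{2\lambda(t+1)} .
\end{equation}

\emph{Trace.} By (\ref{eq:def}), $x_iw_i(x)\ge\rho$ and $x_iw_i(x^{(i)})\le-\rho$. Together with (\ref{eq:trunc}), this shows that each diagonal entry is at least $2\rho-2n^{-1/2}\ge\rho$. Hence $\operatorname{tr}\Gamma(x)\ge\rho n$.

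\emph{Frobenius norm.} The vector $b=w(x)-w(x^{(i)})$ satisfies
\[
\|b\|_\infty\le2,\qquad\|b\|_1\le2\rho+s(x)+s(x^{(i)}).
\]
Hence $\|b\|_2^2\le2\|b\|_1$. By (\ref{eq:trunc}), the squared norm of the $i$th column is at most
\[
2\|b\|_2^2+8\le16+4s(x)+4s(x^{(i)}).
\]
Since $X^{(i)}$ is also uniform, (\ref{eq:Es}) gives
\begin{equation}\label{eq:frob}
\E\|\Gamma(X)\|_F^2\le Cn\ln n .
\end{equation}

The trace of a matrix is at most the sum of its singular values, so $\operatorname{tr}\Gamma\le\sqrt{\operatorname{rank}\Gamma}\,\|\Gamma\|_F$. This is the usual argument that a perturbed identity matrix has high rank \cite{alon}. Taking expectations and applying the Cauchy--Schwarz inequality, we obtain
\[
\rho^2n^2\le\E|L(X)|\cdot\E\|\Gamma(X)\|_F^2\le C\mu\,e^{2\lambda t}\,n\ln n,
\]
where the last step uses (\ref{eq:list}) and (\ref{eq:frob}). Therefore $\ln\mu\ge\ln n-2\lambda t-\ln\ln n-C$, which is the assertion. \hfill$\blacksquare$

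\appendices

\section{Proof of Lemma~\ref{lem:ball}}\label{app:ball}

By independence,
\[
\E e^{\sigma(X,z)}=e^{-\lambda\rho n}\prod_i\cosh(\lambda z_i)=e^{-nR-\Delta(z)} .
\]
The left side of (\ref{eq:shell}) thus equals
\[
e^{-nR-\Delta(z)}\,\tilde\PP\bigl(s\le\sigma(X,z)<s+1\bigr),
\]
where under $\tilde\PP$ the $X_i$ are independent signs with means $\tanh(\lambda z_i)$.

If $\ell(z)\ge n/2$, then (\ref{eq:Deltaell}) gives $e^{-\Delta(z)/2}\le e^{-c_0n/4}\le Cn^{-1/2}$, and (\ref{eq:shell}) follows.

If $\ell(z)<n/2$, then $\sum_iz_i^2\ge n/4$. The variance of $\sigma(X,z)$ under $\tilde\PP$ is then
\[
\omega^2=\lambda^2\sum_iz_i^2\bigl(1-\tanh^2(\lambda z_i)\bigr)\ge\lambda^2(1-\rho^2)n/4 .
\]
The centered summands are bounded by $2\lambda$. By the Berry--Esseen theorem for independent summands, whose constant is less than one, every interval of length one has $\tilde\PP$-probability at most
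\[
\frac{1}{\omega\sqrt{2\pi}}+\frac{4\lambda}{\omega}\le Cn^{-1/2}.
\]
This proves (\ref{eq:shell}).

Applying (\ref{eq:shell}) to the intervals $[s+j,s+j+1)$, $j\ge0$, gives
\[
\PP\bigl(\sigma(X,z)\ge s\bigr)\le C_1n^{-1/2}e^{-nR}\sum_{j\ge0}e^{-s-j},
\]
which implies (\ref{eq:ball}).

\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

Put $s_0=\ln(2C_1\mu)$. By (\ref{eq:ball}) and a union bound over the codewords, $\PP(S\ge s)\le e^{s_0-s}$ for all $s$. Integrating this from $s_0$, and from $(s_0)_+$, gives the two bounds in (\ref{eq:score}).

Next let $b=1+\E|S|$ and $g(s)=b^{-1}e^{-|s|/b}$. Since $b\ge1$,
\[
\sum_{j\in\mathbb Z}\ \sup_{s\in[j,j+1)}g(s)\le\frac2b\sum_{j\ge0}e^{-j/b}\le\frac{2(1+b)}{b}\le4 .
\]
Define
\[
F(x,m)=e^{\sigma(x,z_m)+\Delta(z_m)/2}\,g\bigl(\sigma(x,z_m)\bigr).
\]
Summing (\ref{eq:shell}) over the unit intervals and over $m$ gives $\sum_m\E F(X,m)\le4C_1\mu$. By Jensen's inequality,
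\[
\E\ln\frac{F(X,M)}{u(M|X)}\le\ln\sum_m\E F(X,m)\le\ln(4C_1\mu).
\]
The left side equals
\[
H(M|X)+\E S+\tfrac12\E\Delta(z_M)-\ln b-\E|S|/b .
\]
As $\E|S|/b\le1$, this proves (\ref{eq:entropy}).

\section{Proof of Lemma~\ref{lem:two}}\label{app:two}

Let $\tau\in(0,1/2]$ and $\theta=1-2\tau$. Obtain $Z$ from $X$ by flipping each coordinate with probability $\tau$, independently of everything else. Put
\[
G=n\ln2-H(X),\qquad A_i=\tanh(\lambda z_{M,i}),\qquad A_i'=\tanh(\lambda z_{M',i}).
\]
Note that $|A_i|,|A_i'|\le\rho$. We estimate both sides of
\begin{equation}\label{eq:subadd}
H(M,M'|Z)\le H(M|Z)+H(M'|Z).
\end{equation}

\emph{The right side.} We have $H(M|Z)=H(M)+H(Z|M)-H(Z)$. The noise channel is doubly stochastic, so $H(Z)\ge H(X)$. We bound $H(Z|M)$ by the cross-entropy with the product distribution $\prod_i(1+\theta\zeta_iA_i)/2$ on $\zeta\in\{-1,1\}^n$. This gives
\begin{equation}\label{eq:upper}
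H(M|Z)\le\ln K+G-\sum_i\E\ln(1+\theta Z_iA_i).
\end{equation}
The same bound holds for $M'$, with $A_i'$ in place of $A_i$.

\emph{The left side.} We have
\[
H(M,M'|Z)\ge I(X;M,M'|Z)=H(X|Z)-H(X|Z,M,M').
\]
Since $H(Z)\le n\ln2$,
\[
H(X|Z)=H(X)+nh(\tau)-H(Z)\ge-G-\sum_i\E\ln\frac{1+\theta X_iZ_i}{2}.
\]
We bound $H(X|Z,M,M')$ by the cross-entropy with the product distribution whose $i$th factor is
\[
q_i(y)=\frac{(1+\theta yZ_i)(1+yA_i)(1+yA_i')}{2N_i},\qquad y\in\{-1,1\},
\]
where the normalizing constant is
\[
N_i=1+\theta Z_i(A_i+A_i')+A_iA_i' .
\]
The factors $(1+\theta X_iZ_i)/2$ cancel, and we obtain
\begin{equation}\label{eq:lower}
H(M,M'|Z)\ge-G+\sum_i\E\bigl[\ln(1+X_iA_i)+\ln(1+X_iA_i')-\ln N_i\bigr].
\end{equation}
For $y=\pm1$ we have $\ln(1+y\tanh s)=ys-\ln\cosh s$. Consequently,
\begin{equation}\label{eq:logsum}
\sum_i\ln(1+X_iA_i)=nR+\sigma(X,z_M)+\Delta(z_M),
\end{equation}
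and likewise for $M'$.

\emph{Combining the bounds.} Substituting (\ref{eq:upper})--(\ref{eq:logsum}) into (\ref{eq:subadd}) gives
\[
B\ge\E\bigl[\Delta(z_M)+\Delta(z_{M'})\bigr]-\sum_i\E\ln\frac{N_i}{(1+\theta Z_iA_i)(1+\theta Z_iA_i')} .
\]
The numerator exceeds the denominator by exactly $(1-\theta^2)A_iA_i'$. Define $\varphi(s,a)=a/(1+sa)$ for $|s|\le1$ and $|a|\le\rho$. Using $\ln(1+y)\le y$ and (\ref{eq:Deltaell}), we get
\begin{equation}\label{eq:Bphi}
B\ge c_0\,\E\bigl[\ell(z_M)+\ell(z_{M'})\bigr]-(1-\theta^2)\sum_i\E\bigl[\varphi(\theta Z_i,A_i)\,\varphi(\theta Z_i,A_i')\bigr].
\end{equation}

We approximate the last sum in two steps. First, $|\varphi|\le\rho/(1-\rho)$ and $\partial\varphi/\partial s=-\varphi^2$, while $\E|\theta Z_i-X_i|\le4\tau$. Replacing $\theta Z_i$ by $X_i$ therefore changes the sum by at most $C\tau n$.

Second, put $\kappa=\rho/(1-\rho^2)$. For $x,y\in\{-1,1\}$,
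\[
\varphi(x,\rho y)=\frac{\rho y}{1+\rho xy}=\kappa(y-\rho x).
\]
Hence the smooth function $z\mapsto\varphi(x,\tanh\lambda z)-\kappa(z-\rho x)$ vanishes at $z=\pm1$. Its absolute value on $[-1,1]$ is thus at most $C(1-|z|)$. All the factors involved are bounded, so
\begin{equation}\label{eq:approx}
\sum_i\E\bigl[\varphi(\theta Z_i,A_i)\,\varphi(\theta Z_i,A_i')\bigr]\le-\kappa^2D+C_3\,\E\bigl[\ell(z_M)+\ell(z_{M'})\bigr]+C_3\tau n .
\end{equation}

Note that $2\tau\le1-\theta^2\le4\tau$. Let $\tau_0=\min\{1/2,\ c_0/(4C_3)\}$. For $\tau\le\tau_0$, the terms involving $\ell$ in (\ref{eq:Bphi}) and (\ref{eq:approx}) make a nonnegative total contribution. Since $D>0$, it follows that
\[
B\ge2\kappa^2\tau D-4C_3\tau^2n .
\]
Finally, $D\le4n$ because $|V_i|,|V_i'|\le2$. We may therefore choose
\[
\tau=c_2D/n,\qquad c_2=\min\{\tau_0/4,\ \kappa^2/(4C_3)\}.
\]
This yields $B\ge\kappa^2c_2D^2/n$, as required.

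\section{Proof of Proposition~\ref{prop:shared}}\label{app:shared}

For the converse, let $X$ be uniform. The success requirement implies $\E\sigma(X,z_M)\ge0$, where the expectation includes the seed. The first bound in (\ref{eq:score}) holds for each value of the seed. Hence $\mu\ge1/(2eC_1)$.

For achievability, let the seed be a list of $K=\lceil A/\pi_{r-1}\rceil$ independent uniform codewords in $\{-1,1\}^n$, where $A$ is a constant. The encoder sends the least index of a codeword nearest to $x$. Let $J$ be the distance from $x$ to that codeword. For every $x$, the distribution of the error pattern is invariant under permutations of the coordinates. Each coordinate is therefore wrong with probability $\E J/n$.

Put $\delta'=(\delta+1/2)/2$, $\beta=(1-\delta')/\delta'>1$ and $k_1=\lfloor\delta'n\rfloor$. For $1\le k\le k_1$ we have $\pi_k/\pi_{k-1}\ge\beta$. Thus, for $r-1\le k\le k_1$,
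\[
\PP(J>k)\le e^{-K\pi_k}\le\exp\bigl(-A\beta^{k-r+1}\bigr).
\]
Summing over $k$,
\[
\E J\le r-1+\sum_{j\ge0}e^{-A\beta^j}+n\exp\bigl(-A\beta^{k_1-r+1}\bigr).
\]
For a sufficiently large $A=A(p)$ and all large $n$, this is at most $r\le\delta n$. By (\ref{eq:stirling}), $K\le Ce^{nR}\sqrt n$.

\end{document}
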